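\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\title{A uniform Artin-Rees theorem via Mather multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 14F18; Secondary 13A15, 13B22, 14B05, 14F17.}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hj}{\widehat{\mathcal J}}
\newcommand{\hk}{\widehat K}
\newcommand{\ha}{\widehat a}
\newcommand{\jac}{{\mathcal J}ac}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Tor}{\operatorname{Tor}}
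\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove an Artin-Rees theorem that holds for all divisorial valuations at once, with a loss bounded by a fixed multiple of the Mather log discrepancy. On an arbitrary variety the statement involves a power of the Jacobian ideal, which can be omitted if the variety is smooth, or normal with isolated singularities. It follows that on such varieties symbolic powers satisfy the Artin-Rees lemma, with one constant for all radical ideals. As further applications, we extend Fujita's vanishing theorem to linear systems with base points, and we obtain extension and Brian\c{c}on-Skoda theorems for arbitrary subvarieties of a smooth variety, with no Jacobian factor.
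\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the Artin-Rees lemma for filtrations defined by orders of vanishing, such as symbolic powers, valuation ideals, and base ideals of linear systems. The usual proof of the lemma rests on the finite generation of the Rees algebra, and this fails for such filtrations, already for the symbolic powers of a prime ideal in a polynomial ring \cite{Rob}. We show that the lemma holds nevertheless, and with a constant that does not depend on the filtration. The simplest instance is the following. Given complex polynomials $f_1,\ldots,f_s$ in $n$ variables, there is an integer $\ell$ such that every $f\in(f_1,\ldots,f_s)$ can be written as
$$f=\sum_i g_if_i,\quad\text{with}\quad \mult_x(g_i)\geq\mult_x(f)-\ell\quad\text{for all}\ x\in{\mathbf C}^n.$$

Let $X=\spec R$ be an arbitrary affine variety over an algebraically closed field of characteristic zero, with Jacobian ideal $\jac_X$. We write $\ha(E)$ for the Mather log discrepancy of a prime divisor $E$ over $X$; on a smooth variety this is the usual log discrepancy. For an ideal $\fa$ of $R$ we put
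$$\fa^{\langle e\rangle}=\{g\in R\mid \ord_E(g)\geq\ord_E(\fa)-e\cdot\ha(E)\ \text{for all}\ E\}.$$
Our main result (Theorem~\ref{main}) says that given finitely generated $R$-modules $N\subseteq M$, there is $e$ such that
$$\jac_X^e\cdot(\fa M\cap N)\subseteq\fa^{\langle e\rangle}N\quad\text{for every ideal}\ \fa\subseteq R.$$
The Jacobian factor is trivial when $X$ is smooth, and we show that it can also be omitted when $X$ is normal with isolated singularities (Theorem~\ref{isolated}). In these cases we deduce that there is $\ell$ such that
\begin{equation}\label{eq_intro}
I^{(m+\ell)}M\cap N\subseteq I^{(m)}N
\end{equation}
for every radical ideal $I$ and every $m$. We prove (\ref{eq_intro}) for $F$-finite regular domains of positive characteristic as well.

The theorem has consequences for linear systems. Given a coherent sheaf $\cF$ on a smooth projective variety $X$, we show that there is a divisor $H$ such that, for every nonempty linear system $|L|$ with base ideal $\fa$, the maps
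$$H^i(X,\fa\cF(L+H))\longrightarrow H^i(X,\cF(L+H))$$
are zero for all $i>0$. Theorem~\ref{vanishing} gives a more precise statement, which contains Fujita's vanishing theorem \cite{Fuj}. Similarly, given an arbitrary closed subscheme $Z$ of $X$, there is $H$ such that all sections of $\fa\cdot\cO_Z(L+H)$ extend to $X$. We also show that on a subvariety $Z$ the Jacobian factor in the Brian\c{c}on-Skoda theorem of \cite{EIM} can be traded for a bounded shift, both for ordinary powers and for the restrictions to $Z$ of all the filtrations above.

The proof has two steps. The local vanishing theorem for Mather multiplier ideals, due to Ein, Ishii and Musta\c{t}\u{a} \cite{EIM}, allows us to divide by one local coordinate modulo the preceding ones, while lowering the order along each divisor $E$ by at most $\ha(E)$. We then form a single very large module that records all ideals at once, up to a bounded number of such steps. The division property says that regular systems of parameters are weakly regular sequences on this module. It is therefore flat over the smooth locus, and this flatness is the theorem. The first step follows the usual proof of the restriction theorem, as in \cite{Eis} and \cite{EIM}. The second is modeled on the flatness of big Cohen-Macaulay modules over regular rings \cite{HH1}, and on the use of ultraproducts to obtain uniform bounds \cite{Sch}.

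Mather discrepancies were introduced in \cite{DEI}, and the corresponding multiplier ideals in \cite{EIM} and \cite{dFD}. For ordinary powers, the uniform Artin-Rees and Brian\c{c}on-Skoda theorems are due to Huneke \cite{Hun}; see \cite{MMRS} for excellent rings, and \cite{EH}, \cite{AHS} for syzygies. Symbolic powers were compared with ordinary ones in \cite{Swa}, \cite{ELS}, \cite{HH2} and \cite{HKV}. On a smooth variety, combining \cite{ELS} with \cite{Hun} gives (\ref{eq_intro}) with a shift of order $\sqrt m$ in place of $\ell$. We do not know of an earlier result with a bounded shift, even when $\ell$ is allowed to depend on $I$. In analysis, there is a parallel division theorem for slowly varying plurisubharmonic weights \cite[\S 7.6]{Hor}, and there are extension theorems from non-reduced subspaces defined by multiplier ideals \cite{CDM}. Our results have two limitations: we give no explicit bound for $e$, and we do not remove the Jacobian factor for non-isolated singularities.

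\section{Definition of the enlargements of an ideal}

A variety is an integral separated scheme of finite type over an algebraically closed field $k$ of characteristic zero. We first collect the facts about Mather multiplier ideals that we need.

Let $X$ be a variety of dimension $n$. The Jacobian ideal $\jac_X$ is the $n^{\rm th}$ Fitting ideal of $\Omega_X$; its zero set is the singular locus. Given a log resolution $\pi\colon Y\to X$ of $\jac_X$, we write $\jac_X\cdot\cO_Y=\cO_Y(-J_{Y/X})$. The image of $\pi^*\Omega^n_X\to\Omega_Y^n$ is equal to $\Omega^n_Y(-\hk_{Y/X})$, where $\hk_{Y/X}$ is an effective divisor supported on the exceptional locus. For a prime divisor $E$ on $Y$ we put
$$\ha(E)=1+\ord_E(\hk_{Y/X}),\qquad a(E)=\ha(E)-\ord_E(\jac_X).$$
These integers only depend on the valuation $\ord_E$. Both are equal to the usual log discrepancy if the center of $E$ meets the smooth locus. For an arbitrary prime divisor $E$ over $X$, with log discrepancy $a_Y(E)$ over $Y$, we have
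\begin{equation}\label{eq_chain}
\ha(E)=a_Y(E)+\ord_E(\hk_{Y/X}).
\end{equation}

Suppose that $\pi$ is a log resolution of $\jac_X\cdot\fa\cdot\fb$, where $\fa$ and $\fb$ are nonzero ideals, and write $\fa\cdot\cO_Y=\cO_Y(-A)$ and $\fb\cdot\cO_Y=\cO_Y(-B)$. For $s,t\in{\mathbf R}_{\geq0}$, the Mather multiplier ideal is
$$\hj(X,\fa^t\fb^s)=\pi_*\cO_Y(\hk_{Y/X}-J_{Y/X}-\lfloor tA+sB\rfloor).$$

\begin{thm}[\cite{EIM}]\label{known}
With the above notation, the following hold.
\begin{enumerate}
\item The sheaf $\hj(X,\fa^t\fb^s)$ is an ideal of $\cO_X$, independent of $\pi$. If $X$ is smooth, it is the usual multiplier ideal $\cJ(X,\fa^t\fb^s)$.
\item We have $R^i\pi_*\cO_Y(\hk_{Y/X}-J_{Y/X}-\lfloor tA+sB\rfloor)=0$ for all $i>0$.
\item If $X$ is smooth and $Z$ is a closed subvariety with $\fa\cdot\cO_Z\neq0$, then $\hj(Z,(\fa\cdot\cO_Z)^t)\subseteq\cJ(X,\fa^t)\cdot\cO_Z$.
\end{enumerate}
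\end{thm}

Every prime divisor $E$ over $X$ appears on some log resolution. Hence (1) gives
\begin{equation}\label{eq_order}
\ord_E\hj(X,\fa^t)\geq t\cdot\ord_E(\fa)-\ha(E).
\end{equation}

\begin{defn}\label{enlargement}
For a nonzero ideal $\fa$ on $X$, the ideal $\hj(X,\fa^t)$ is independent of $t$ when $t<1$ is close to $1$. We denote it by $\hj(\fa^-)$, and we put $\hj(0^-)=0$. If $\fa=(F)$, we write $\hj(F^-)$. We define inductively
$$\fa^{[0]}=\fa,\qquad \fa^{[e+1]}=\fa^{[e]}+\hj\big((\fa^{[e]})^-\big).$$
If $X=\spec R$ and $e\geq0$, we also define
$$\fa^{\langle e\rangle}=\{g\in R\mid \ord_E(g)\geq\ord_E(\fa)-e\cdot\ha(E)\ \text{for all prime divisors $E$ over $X$}\}.$$
\end{defn}

Both ideals increase with $\fa$ and with $e$, and the first one commutes with restriction to open subsets.

\begin{lem}\label{elementary}
Let $\fa$ be a nonzero ideal on the affine variety $X=\spec R$.
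\begin{enumerate}
\item We have $(\fa^{\langle e\rangle})^{\langle e'\rangle}\subseteq\fa^{\langle e+e'\rangle}$ and $\fa^{[e]}\subseteq\fa^{\langle e\rangle}$.
\item Let $x\in X$ be a closed point. If $g\in R$ satisfies the inequality in Definition~\ref{enlargement} for all $E$ whose center contains $x$, then $g\in\fa^{\langle e\rangle}\cO_{X,x}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inclusion in (1) is clear, and the second one follows from it and from (\ref{eq_order}), by induction on $e$.

For (2), let $\pi\colon Y\to X$ be a log resolution of $\jac_X\cdot\fa$, with $\fa\cdot\cO_Y=\cO_Y(-A)$, and let $D=\sum_jD_j$ be the reduced divisor supported on $A+\hk_{Y/X}$. After multiplying $g$ by a function that does not vanish at $x$, we may assume that the inequality holds for every $D_j$. Then $\dv_Y(g)\geq A-e(\hk_{Y/X}+D)$. Since $D$ has simple normal crossings, we have $\ord_E(D)\leq a_Y(E)$ for every $E$, and (\ref{eq_chain}) gives $g\in\fa^{\langle e\rangle}$.
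\end{proof}

The next proposition is the division step. It is essential that the element $c$ does not depend on $F$ and $g$.

\begin{prop}\label{division}
Let $X=\spec R$ be an affine variety, and let $\fp$ be a prime ideal such that $R_\fp$ is regular. Suppose that $x_1,\ldots,x_s,w\in\fp$, with $s\geq0$, form part of a regular system of parameters of $R_\fp$, and let $\fq=(x_1,\ldots,x_s)R_\fp\cap R$. Then there is $c\in R\smallsetminus\fp$ such that for all $F,g\in R$ with $F-wg\in\fq$ we have
$$cg\in\hj(F^-)+\fq.$$
\end{prop}

\begin{proof}
The ideal $\fq$ is prime and does not contain $w$. Let $Z$ be the subvariety that it defines, and let $\fb=(x_1,\ldots,x_s)$. When $s=0$, all the terms below involving $\fb$ are to be omitted. We choose $c_0\in R\smallsetminus\fp$ such that $U=\{c_0\neq0\}$ is smooth, the differentials $dx_1,\ldots,dx_s,dw$ are independent at every point of $U$, and $\fb\cdot\cO_U=\fq\cdot\cO_U$. If $s\geq1$, we denote by $E$ the divisor lying over $Z\cap U$ in the blow-up of $U$ along $Z\cap U$.

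We claim that a suitable power $c$ of $c_0$ has the following properties, for every prime divisor $T$ over $X$:
\begin{align}
a(T)+\ord_T(c)-s\cdot\ord_T(\fb)-\ord_T(w)&\geq0,\label{eq_lc}\\
a(T)+\ord_T(c)-s\cdot\ord_T(\fb)&\geq1\quad\text{unless $s\geq1$ and $T=E$}.\label{eq_plt}
\end{align}
Suppose first that the center of $T$ meets $U$. Then (\ref{eq_lc}) holds because $x_1\cdots x_sw$ defines a reduced simple normal crossing divisor on $U$. The inequality (\ref{eq_plt}) is clear if $s=0$. If $s\geq1$, its left-hand side is the log discrepancy of $T$ with respect to the smooth divisor $E$ on the blow-up, and this is a positive integer for $T\neq E$.

To treat the remaining divisors, fix a log resolution $Y_0\to X$ of $\jac_X\cdot\fb\cdot wc_0$, with $\fb\cdot\cO_{Y_0}=\cO_{Y_0}(-B_0)$. The left-hand side of (\ref{eq_lc}) is the log discrepancy of $T$ with respect to the divisor
$$J_{Y_0/X}-\hk_{Y_0/X}+sB_0+\dv(w)-\dv(c),$$
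which has simple normal crossing support. If $c$ is a large power of $c_0$, all its coefficients are at most $1$, hence (\ref{eq_lc}) holds for all $T$. After multiplying $c$ once more by $c_0$, the left-hand side of (\ref{eq_lc}) is at least $1$ whenever the center of $T$ is disjoint from $U$. This gives (\ref{eq_plt}) and proves the claim.

Suppose now that $F-wg\in\fq$. If $F\in\fq$, then $g\in\fq$, so we may assume that $F\notin\fq$. Let $\pi\colon Y\to X$ be a log resolution of $\jac_X\cdot\fb\cdot wcF$, with $\fb\cdot\cO_Y=\cO_Y(-B)$, and let $t<1$ be close to $1$. We put
$$D=\hk_{Y/X}-J_{Y/X}-sB-\lfloor t\dv(F)\rfloor.$$
The coefficient of a prime divisor $T$ in $D+\dv(cF/w)$ is
$$\gamma_T=\big(a(T)+\ord_T(c)-s\cdot\ord_T(\fb)-\ord_T(w)\big)+\big(\ord_T(F)-\lfloor t\ord_T(F)\rfloor-1\big).$$
If $\ord_T(F)>0$, then $\gamma_T\geq0$ by (\ref{eq_lc}). If $\ord_T(F)=\ord_T(w)=0$ and $T\neq E$, then $\gamma_T\geq0$ by (\ref{eq_plt}).

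When $s=0$ we have $F=wg$, so these two cases cover all $T$. It follows that $cg=cF/w$ lies in $H^0(Y,\cO_Y(D))=\hj(F^-)$.

Assume that $s\geq1$. The divisor $E$ appears on $Y$, and its coefficient in $D$ is $-1$. The functions $c$, $w$ and $F$ do not vanish identically on $E$, and $F\vert_E=wg\vert_E$. Let $T\neq E$ be a prime divisor that meets $E$, with $\ord_T(w)>0$. Then $F$ vanishes on $T\cap E$. By the normal crossing condition, a general point of $T\cap E$ lies on no component of $\dv(F)$ other than possibly $T$, so $\ord_T(F)>0$. We conclude that $\gamma_T\geq0$ for every $T\neq E$ that meets $E$. Therefore
$$cg\vert_E=(cF/w)\vert_E\in H^0\big(E,\cO_E(D+E)\big).$$
Since $X$ is affine, Theorem~\ref{known}(2) gives $H^1(Y,\cO_Y(D))=0$. The exact sequence
$$0\longrightarrow\cO_Y(D)\longrightarrow\cO_Y(D+E)\longrightarrow\cO_E(D+E)\longrightarrow0$$
then shows that $cg\vert_E$ is the restriction of some $G\in H^0(Y,\cO_Y(D+E))$. As $sB\geq E$, we have $G\in\hj(F^-)\subseteq R$. Finally, $G-cg$ vanishes on $E$, which dominates $Z$, hence $G-cg\in\fq$.
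\end{proof}

\section{The Artin-Rees theorem and applications}

We begin with a standard flatness criterion, whose proof we include for convenience. We write $k(\fp)$ for the residue field at a prime ideal $\fp$.

\begin{lem}\label{criterion}
Let $Q$ be an arbitrary module over a Noetherian ring $S$. If $\Tor_i^S(k(\fp),Q)=0$ for all $i>0$ and all prime ideals $\fp$, then $Q$ is flat.
\end{lem}

\begin{proof}
Every finitely generated module has a finite filtration with quotients of the form $S/\fp$. Hence, if $Q$ is not flat, we can choose a prime $\fp$ that is maximal with the property that $\Tor_i(S/\fp,Q)\neq0$ for some $i>0$. For $y\notin\fp$, the maximality gives $\Tor_{i+1}(S/(\fp,y),Q)=0$, so multiplication by $y$ is injective on $\Tor_i(S/\fp,Q)$. This module therefore embeds in its localization $\Tor_i(k(\fp),Q)=0$, a contradiction.
\end{proof}

Let $X=\spec R$ be an affine variety, let $\Lambda$ be a set, and put $R^\Lambda=\prod_{\lambda\in\Lambda}R$. We say that an $R$-submodule $\cM\subseteq R^\Lambda$ is \emph{stable} if for every $(F_\lambda)\in\cM$ we have $\prod_\lambda\hj(F_\lambda^-)\subseteq\cM$. Given any family of ideals $(\fa_\lambda)$, the submodules
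\begin{equation}\label{eq_stable}
\bigcup_{e\geq0}\ \prod_\lambda\fa_\lambda^{[e]}\qquad\text{and}\qquad\bigcup_{e\geq0}\ \prod_\lambda\fa_\lambda^{\langle e\rangle}
\end{equation}
are stable, the first one by definition and the second one by Lemma~\ref{elementary}(1).

\begin{prop}\label{flat}
If $\cM\subseteq R^\Lambda$ is stable and $Q=R^\Lambda/\cM$, then $Q_\fp$ is flat over $R_\fp$ whenever $R_\fp$ is regular.
\end{prop}

\begin{proof}
Localizations of a regular ring are regular. By Lemma~\ref{criterion}, it is thus enough to show that $\Tor_i(k(\fp),Q)=0$ for $i>0$ whenever $R_\fp$ is regular. Let $x_1,\ldots,x_h\in\fp$ be a regular system of parameters of $R_\fp$. These Tor modules are the Koszul homology modules of $x_1,\ldots,x_h$ on $Q_\fp$. They vanish if, for every $s<h$, multiplication by $w=x_{s+1}$ is injective on
$$Q_\fp/(x_1,\ldots,x_s)Q_\fp=(Q/\fq Q)_\fp,$$
where $\fq$ is as in Proposition~\ref{division}. Since $\fq$ is finitely generated, we have $Q/\fq Q=R^\Lambda/(\cM+\prod_\lambda\fq)$.

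Consider an element of $(Q/\fq Q)_\fp$ that is killed by $w$. After multiplying it by an element of $R\smallsetminus\fp$, we may assume that it is represented by $(g_\lambda)\in R^\Lambda$, and that there is $(F_\lambda)\in\cM$ with $F_\lambda-wg_\lambda\in\fq$ for all $\lambda$. Proposition~\ref{division} gives a single $c\notin\fp$, and elements $G_\lambda\in\hj(F_\lambda^-)$, such that $cg_\lambda-G_\lambda\in\fq$ for all $\lambda$. By stability we have $(G_\lambda)\in\cM$. Hence $c$ kills our element, which is therefore zero.
\end{proof}

\begin{thm}[Uniform Artin-Rees theorem]\label{main}
Let $X=\spec R$ be an affine variety, and let $N\subseteq M$ be finitely generated $R$-modules. There is a positive integer $e$ such that for every ideal $\fa\subseteq R$ we have
$$\jac_X^e\cdot(\fa M\cap N)\subseteq\fa^{[e]}N\subseteq\fa^{\langle e\rangle}N.$$
\end{thm}

\begin{proof}
The second inclusion follows from Lemma~\ref{elementary}. Choose a surjection $R^b\to M$, and let $N'$ be the inverse image of $N$. Since $\fa R^b\cap N'$ maps onto $\fa M\cap N$, we may assume that $M=R^b$. We write $N$ as the image of a map $\varphi\colon R^r\to R^b$, with cokernel $C$.

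For $f\in N$, let $\fa_f$ be the ideal generated by the coordinates of $f$. Note that $f\in\fa M$ if and only if $\fa_f\subseteq\fa$. We take $\Lambda=N$ and
$$\cM=\bigcup_{e\geq0}\ \prod_{f\in N}\fa_f^{[e]},\qquad Q=R^\Lambda/\cM.$$
Consider the element $\tau\in\cM^b$ whose component of index $f$ is $f$ itself, and its class $\overline\tau$ in $\cM^b/\varphi(\cM^r)=C\otimes\cM$. Every component of $\tau$ lies in $N$, hence $\overline\tau$ maps to zero in $C\otimes R^\Lambda$. We have an exact sequence
\begin{equation}\label{eq_tor}
\Tor_1(C,Q)\longrightarrow C\otimes\cM\longrightarrow C\otimes R^\Lambda.
\end{equation}
By Proposition~\ref{flat}, the class $\overline\tau$ vanishes after localizing at any point of the smooth locus. Its annihilator therefore contains a power of $\jac_X$. If $c_1,\ldots,c_l$ generate this power, then each $c_j\tau$ is the image under $\varphi$ of an element of $\cM^r$. For $e$ large, these finitely many elements all lie in $(\prod_f\fa_f^{[e]})^r$. Taking the component of index $f$, we obtain $c_jf\in\fa_f^{[e]}N$ for all $j$ and all $f\in N$. After possibly increasing $e$, this is the assertion of the theorem.
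\end{proof}

\begin{exmp}
Let $X$ be smooth, $M=R$ and $N=(h)$, where $h$ is nonzero and not a unit. The inclusion $\fa\cap N\subseteq\fa^{\langle e\rangle}N$ holds for all $\fa$ if and only if $\ord_E(h)\leq e\cdot\ha(E)$ for all $E$ (for necessity, take $\fa=(h)$). The best real value of $e$ is thus the reciprocal of the log canonical threshold of $h$.
\end{exmp}

\begin{exmp}
Some correction is needed on a general variety. Let $X$ be an affine curve with a node, defined by the maximal ideal $\fm$, and let $E_1$ and $E_2$ be the two points over the node in the normalization. For every $m\geq1$ there is $f\in\fm$ with $\ord_{E_1}(f)=m$ and $\ord_{E_2}(f)=1$. If $m>e\cdot\ha(E_1)$, then $(f)^{\langle e\rangle}\fm\subseteq\fm^2$, while $f\in(f)\cap\fm$ does not lie in $\fm^2$.
\end{exmp}

We next show that no correction is needed for normal isolated singularities. At such a point, Izumi's theorem and the Skoda complex take the place of Proposition~\ref{division}.

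\begin{lem}\label{point}
Let $X=\spec R$ be a normal affine variety, and let $x$ be an isolated singular point, with maximal ideal $\fm$. There is $e$ such that the maps
$$\Tor_i(R/\fm,R/\fb)\longrightarrow\Tor_i(R/\fm,R/\fb^{\langle e\rangle})$$
are zero for all ideals $\fb$ and all $i>0$.
\end{lem}

\begin{proof}
We may assume that $\fb\neq0$. Let $\mu\geq0$ be the largest integer such that $\fb$ is contained in the integral closure $\overline{\fm^\mu}$. We first show that there is a constant $C$, independent of $\fb$, such that
\begin{equation}\label{eq_izumi}
\ord_E(\fb)\leq C(\mu+1)\,\ha(E)\quad\text{whenever the center of $E$ contains $x$}.
\end{equation}
Fix a log resolution $\pi\colon Y\to X$ of $\jac_X\cdot\fm$ and a very ample divisor $H$ on $Y$. The components $D_j$ of $\pi^{-1}(x)$ are smooth projective divisors. Since $\fb\not\subseteq\overline{\fm^{\mu+1}}$, there is $b\in\fb$ with $\ord_{D_j}(b)<(\mu+1)\ord_{D_j}(\fm)$ for some $j$. By Izumi's theorem \cite{Rees}, any two divisorial valuations centered at a normal point are bounded by constant multiples of each other. Hence all the numbers $m_j=\ord_{D_j}(b)$ are at most $C_1(\mu+1)$, for a fixed $C_1$. Write $\dv_Y(b)=\sum_jm_jD_j+B$. For $y\in D_j$ and $n=\dim(X)$ we have
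$$\mult_y(B)\leq(B\cdot D_j\cdot H^{n-2})=-\sum_im_i(D_i\cdot D_j\cdot H^{n-2}).$$
It follows that $\mult_y(b)\leq C(\mu+1)$ for all $y\in\pi^{-1}(x)$, for a fixed $C$. If the center of $E$ on $X$ contains $x$, then its center on $Y$ contains such a point $y$. The log canonical threshold of $b$ at $y$ is at least $1/\mult_y(b)$, so $\ord_E(b)\leq\mult_y(b)\,a_Y(E)$. Together with (\ref{eq_chain}), this gives (\ref{eq_izumi}).

Let $K_\bullet$ be the Koszul complex on generators $y_1,\ldots,y_r$ of $\fm$. Choose $l$ with $\fm^l\cO_{X,x}\subseteq\jac_X\cdot\cO_{X,x}$, and an integer $e_0\geq2C(l+r)+1$. We claim that either $\fb^{\langle e_0\rangle}\not\subseteq\fm$, or the map
\begin{equation}\label{eq_koszul}
K_\bullet\otimes\fb\longrightarrow K_\bullet\otimes\fb^{\langle e_0\rangle}
\end{equation}
is zero on homology. If $\mu<l+r$, the first alternative holds by (\ref{eq_izumi}) and Lemma~\ref{elementary}(2). Suppose that $\mu\geq l+r$, and put $t=1-(l+r)/\mu$ and $J_j=\hj(X,\fb^t\fm^j)$. If the center of $E$ contains $x$, then
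$$\ord_E(\fb)\geq t\cdot\ord_E(\fb)+r\cdot\ord_E(\fm)+\ord_E(\jac_X).$$
Moreover, (\ref{eq_order}) and (\ref{eq_izumi}) give $\ord_E(J_0)\geq\ord_E(\fb)-e_0\,\ha(E)$. After localizing at $x$ we therefore have
$$\fb\subseteq J_r\subseteq J_0\subseteq\fb^{\langle e_0\rangle}.$$
Take a log resolution of $\jac_X\cdot\fb\cdot\fm$, on which $\fm$ defines a divisor $D$. The $y_j$ generate $\cO(-D)$, so they give an exact Koszul complex with terms $\wedge^ik^r\otimes\cO(iD)$. We tensor it with the line bundle that defines $J_s$, where $s\geq r$, and push it forward. By Theorem~\ref{known}(2), we obtain an exact complex
$$0\longrightarrow K_r\otimes J_{s-r}\longrightarrow\cdots\longrightarrow K_1\otimes J_{s-1}\longrightarrow J_s\longrightarrow0.$$
Taking $s=r+i$, we see that every cycle in $K_i\otimes J_r$ is a boundary in $K_\bullet\otimes J_0$. The Koszul homology is supported at $x$, so the claim follows.

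Now let $\fb_0=\fb$ and $\fb_{j+1}=\fb_j^{\langle e_0\rangle}$. We show that the maps $\Tor_i(R/\fm,R/\fb)\to\Tor_i(R/\fm,R/\fb_{r+1})$ are zero for $i>0$; the lemma then holds with $e=(r+1)e_0$. If $\fb_{r+1}\not\subseteq\fm$, the targets vanish. Otherwise, $K_\bullet\otimes\fb\to K_\bullet\otimes\fb_{r+1}$ is a composition of $r+1$ maps that are zero on homology, between complexes concentrated in degrees $0,\ldots,r$. Such a composition is zero in the derived category, as one sees by successive truncation. We take the derived tensor product with $R/\fm$. The differential of $K_\bullet\otimes R/\fm$ is zero, so $\Tor_i(R/\fm,\fb)\to\Tor_i(R/\fm,\fb_{r+1})$ vanishes for all $i\geq0$. We conclude using the natural injections $\Tor_{i+1}(R/\fm,R/\fb_j)\hookrightarrow\Tor_i(R/\fm,\fb_j)$.
\end{proof}

\begin{thm}\label{isolated}
Let $X=\spec R$ be a normal affine variety with at most isolated singularities, and let $N\subseteq M$ be finitely generated $R$-modules. There is a positive integer $e$ such that for every ideal $\fa\subseteq R$ we have
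$$\fa M\cap N\subseteq\fa^{\langle e\rangle}N.$$
\end{thm}

\begin{proof}
We argue as in the proof of Theorem~\ref{main}, using the second submodule in (\ref{eq_stable}). Thus $Q=\varinjlim_e\prod_fR/\fa_f^{\langle e\rangle}$. Let $\fm$ be the ideal of a singular point. Since $R/\fm$ has a resolution by finitely generated free modules, the functor $\Tor_i(R/\fm,-)$ commutes with products, as well as with direct limits. Lemmas~\ref{point} and~\ref{elementary}(1) then give $\Tor_i(R/\fm,Q)=0$ for $i>0$. At all other primes the corresponding vanishing follows from Proposition~\ref{flat}. By Lemma~\ref{criterion} the module $Q$ is flat, so (\ref{eq_tor}) gives $\overline\tau=0$. Hence there is $e$ with $f\in\fa_f^{\langle e\rangle}N$ for all $f\in N$.
\end{proof}

The statement about polynomials in the introduction is the case $M=R$, $N=(f_1,\ldots,f_s)$ and $\fa=(f)$, with $\ell=ne$. We now turn to filtrations. For a radical ideal $I$, we write $I^{(m)}=\bigcap_P(P^mR_P\cap R)$, where $P$ runs over the minimal primes of $I$. For a prime divisor $E$ over $X$, we put $\fa_m(E)=\{g\in R\mid\ord_E(g)\geq m\}$. Ordinary and symbolic powers with exponent $m\leq0$ are equal to $R$.

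\begin{cor}[Artin-Rees theorem for symbolic powers and valuation ideals]\label{symbolic}
Under the assumptions of Theorem~\ref{isolated}, there is an integer $\ell$ such that
$$I^{(m+\ell)}M\cap N\subseteq I^{(m)}N\qquad\text{and}\qquad\fa_{m+\ell\,\ha(E)}(E)M\cap N\subseteq\fa_m(E)N$$
for all radical ideals $I$, all prime divisors $E$ over $X$, and all $m\geq0$.
\end{cor}

\begin{proof}
Let $e$ be as in Theorem~\ref{isolated}. The second inclusion holds whenever $\ell\geq e$. For the first one, it is enough to find $\ell$ such that $(P^{(m+\ell)})^{\langle e\rangle}\subseteq P^{(m)}$ for all nonzero primes $P$ and all $m$. If $R_P$ is regular, then $P^{(m)}=\fa_m(E)$ for a divisor $E$ with $\ha(E)=\dim(R_P)\leq\dim(X)$, so any $\ell\geq e\dim(X)$ works.

The remaining primes are finitely many maximal ideals $\fm$. The ideals $\overline{\fm^m}$ are defined by the finitely many Rees valuations of $\fm$, so there is $\ell_1$ with $(\fm^{m+\ell_1})^{\langle e\rangle}\subseteq\overline{\fm^m}$ for all $m$. The normalization of the Rees algebra of $\fm$ is finite, so there is also $\ell_2$ with $\overline{\fm^{m+\ell_2}}\subseteq\fm^m$ for all $m$. Any $\ell\geq\ell_1+\ell_2$ works for $\fm$.
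\end{proof}

\begin{rem}
On an arbitrary affine variety, the same argument and Theorem~\ref{main} give $\jac_X^\ell\cdot(I^{(m+\ell)}M\cap N)\subseteq I^{(m)}N$, for all radical ideals $I$ that have no minimal prime in the singular locus.
\end{rem}

\begin{cor}
Let $X=\spec R$ be a smooth affine variety and $M$ a finitely generated $R$-module. There is $\ell$ such that the maps
$$\Tor_i(M,R/I^{(m+\ell)})\longrightarrow\Tor_i(M,R/I^{(m)})$$
are zero for all radical ideals $I$, all $m\geq0$, and all $i>0$.
\end{cor}

\begin{proof}
Let $F_\bullet$ be a finite resolution of $M$ by finitely generated projective modules, and let $N_i$ be the image of $F_i\to F_{i-1}$. For $i>0$ we have $\Tor_i(M,R/\fa)=(\fa F_{i-1}\cap N_i)/\fa N_i$. We apply Corollary~\ref{symbolic} to the finitely many inclusions $N_i\subseteq F_{i-1}$.
\end{proof}

Our next application concerns subvarieties with arbitrary singularities. The restriction theorem for Mather multiplier ideals produces a Jacobian factor, and the Artin-Rees theorem on the ambient variety allows us to cancel it.

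\begin{cor}[Brian\c{c}on-Skoda type formula]\label{bs}
Let $Z$ be a closed subvariety of a smooth affine variety $X$. There is $e$ such that for every ideal $\fa$ on $X$ we have
$$\overline{\fa\cdot\cO_Z}\subseteq\fa^{[e]}\cdot\cO_Z.$$
In particular, there is $\ell$ such that $\overline{I^{(m+\ell)}\cdot\cO_Z}\subseteq I^{(m)}\cdot\cO_Z$ for all radical ideals $I$ on $X$ and all $m\geq0$.
\end{cor}

\begin{proof}
Fix a nonzero element $c\in\jac_Z$, and let $e'$ be given by Theorem~\ref{main} for the $\cO_X$-modules $c\,\cO_Z\subseteq\cO_Z$. We may assume that $\fa\cdot\cO_Z\neq0$. Since the Mather discrepancy divisor is effective, Theorem~\ref{known}(3) gives
$$c\cdot\overline{\fa\cdot\cO_Z}\subseteq\hj(Z,\fa\cdot\cO_Z)\subseteq\cJ(X,\fa)\cdot\cO_Z\subseteq\fa^{[1]}\cdot\cO_Z.$$
It follows that $c\cdot\overline{\fa\cdot\cO_Z}\subseteq c\cdot\fa^{[e'+1]}\cdot\cO_Z$, and we cancel $c$. The last assertion follows as in the proof of Corollary~\ref{symbolic}.
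\end{proof}

\begin{rem}
On a smooth variety of dimension $n$, Skoda's theorem \cite[\S 9.6]{Laz} gives $(\fb^m)^{[1]}\subseteq\fb^{m-n}$, hence $(\fb^m)^{[e]}\subseteq\fb^{m-ne}$. For $\fa=\fb^m$, Theorem~\ref{main} and Corollary~\ref{bs} thus recover the uniform Artin-Rees theorem of \cite{Hun} for finitely generated $k$-algebras, and the uniform Brian\c{c}on-Skoda theorem of \emph{loc. cit.} for those that are domains.
\end{rem}

We now give the global applications. Let $X$ be a smooth projective variety of dimension $n$. We fix a very ample divisor $A$ and put $B=K_X+(n+1)A$. By a \emph{generated pair} $(\fa,L)$ we mean a nonzero ideal $\fa$ and a divisor $L$ such that $\fa(L)$ is globally generated. The main example is the base ideal $\fb(|L|)$ of a nonempty linear system $|L|$.

Since $X$ is smooth, we have $\fa\subseteq\cJ(X,\fa)$, hence $\fa^{[1]}=\cJ(X,\fa^t)$ for all $t<1$ close to $1$. If $P$ is ample, then so is $(1-t)L+P$ for $t$ close to $1$. For a generated pair, Nadel's vanishing theorem \cite[\S 9.4]{Laz} therefore gives
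\begin{equation}\label{eq_nadel}
H^i\big(X,\fa^{[1]}(K_X+L+P)\big)=0\quad\text{for all $i>0$ and all ample $P$}.
\end{equation}
By Castelnuovo-Mumford regularity, $(\fa^{[1]},L+B)$ is again a generated pair, and by induction so is $(\fa^{[e]},L+eB)$.

\begin{cor}[Artin-Rees theorem for base ideals]\label{base}
Let $\cG\subseteq\cF$ be coherent sheaves on $X$. There is $e$ such that $\fa\cF\cap\cG\subseteq\fa^{[e]}\cG$ for all ideals $\fa$. In particular, for every divisor $L$ we have
$$\fb(|L|)\cF\cap\cG\subseteq\fb(|L+eB|)\,\cG.$$
\end{cor}

\begin{proof}
We apply Theorem~\ref{main} on the members of a finite affine open cover. For the last assertion, note that $\fb(|L|)^{[e]}(L+eB)$ is globally generated, so $\fb(|L|)^{[e]}\subseteq\fb(|L+eB|)$.
\end{proof}

\begin{thm}\label{vanishing}
Let $\cF$ be a coherent sheaf on the smooth projective variety $X$. There are an integer $e$ and a divisor $H$ such that the maps
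$$H^i\big(X,\fa\cF(L+P)\big)\longrightarrow H^i\big(X,\fa^{[e]}\cF(L+P)\big)$$
are zero for all $i>0$, all generated pairs $(\fa,L)$, and all divisors $P$ with $P-H$ nef.
\end{thm}

\begin{proof}
The assertion is preserved if we increase $e$ or add a nef divisor to $H$, so we may treat each $i$ separately. We argue by descending induction on $i$, for all $\cF$ at once, the case $i>n$ being trivial. Choose an exact sequence $0\to\cG\to\cE\to\cF\to0$, where $\cE$ is a direct sum of copies of $\cO_X(-dA)$. For every ideal $\fb$ it induces an exact sequence
$$0\longrightarrow\fb\cE\cap\cG\longrightarrow\fb\cE\longrightarrow\fb\cF\longrightarrow0.$$
Let $e_1$ be given by Corollary~\ref{base} for $\cG\subseteq\cE$, and let $e_2$ and $H_2$ be given by the induction hypothesis for $\cG$ in degree $i+1$. We put $e=e_1+e_2+1$, and choose $H$ such that both $H-e_1B-H_2$ and $H-dA-K_X-(e-1)B$ are ample.

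In what follows all sheaves are twisted by $L+P$. Let $\xi\in H^i(X,\fa\cF)$, and consider its coboundary in $H^{i+1}(X,\fa\cE\cap\cG)$. We have inclusions
$$\fa\cE\cap\cG\subseteq\fa^{[e_1]}\cG\subseteq\fa^{[e_1+e_2]}\cG\subseteq\fa^{[e]}\cE\cap\cG.$$
The middle one induces zero on $H^{i+1}$, by the induction hypothesis for the generated pair $(\fa^{[e_1]},L+e_1B)$. Hence the image of $\xi$ in $H^i(X,\fa^{[e]}\cF)$ comes from $H^i(X,\fa^{[e]}\cE)$. This last group vanishes by (\ref{eq_nadel}), applied to the generated pair $(\fa^{[e-1]},L+(e-1)B)$.
\end{proof}

For $\fa=\cO_X$ and $L=0$, this is Fujita's vanishing theorem.

\begin{cor}[Extension theorem]
Let $Z$ be an arbitrary closed subscheme of the smooth projective variety $X$. There are an integer $e$ and a divisor $H$ such that, for every generated pair $(\fa,L)$, every section of $\fa\cdot\cO_Z(L+H)$ is the restriction of a section of $\fa^{[e]}(L+H)$.
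\end{cor}

\begin{proof}
Let $e_1$ be given by Corollary~\ref{base} for $I_Z\subseteq\cO_X$, and let $e_2$ and $H_2$ be given by Theorem~\ref{vanishing} for $I_Z$. Put $e=e_1+e_2$ and $H=H_2+e_1B$, and twist all sheaves by $L+H$. The obstruction to lifting the given section to $\fa^{[e]}$ lies in the image of the composition
$$H^1(X,\fa\cap I_Z)\to H^1(X,\fa^{[e_1]}I_Z)\to H^1(X,\fa^{[e]}I_Z)\to H^1(X,\fa^{[e]}\cap I_Z),$$
and the middle map is zero.
\end{proof}

We conclude with the case of positive characteristic, where the Frobenius map replaces the vanishing theorem in the division step.

\begin{thm}\label{charp}
Let $R$ be an $F$-finite regular domain of characteristic $p>0$, and let $N\subseteq M$ be finitely generated $R$-modules. There is $\ell$ such that $I^{(m+\ell)}M\cap N\subseteq I^{(m)}N$ for all radical ideals $I$ and all $m\geq0$.
\end{thm}

\begin{proof}
Being $F$-finite, $R$ has finite dimension $n$. As before, we may assume that $M=R^b$ and $I\neq0$. Let $\Lambda$ be the set of triples $\lambda=(I_\lambda,m_\lambda,f_\lambda)$ with $f_\lambda\in I_\lambda^{(m_\lambda)}M\cap N$, and put
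$$\cM=\bigcup_{\ell\geq0}\ \prod_\lambda I_\lambda^{(m_\lambda-\ell)}.$$
By the argument in the proof of Theorem~\ref{main}, applied to $\tau=(f_\lambda)$, it is enough to show that $R^\Lambda/\cM$ is flat. The proof of Proposition~\ref{flat} reduces this to the following statement. Given $\fp$, $x_1,\ldots,x_s,w$ and $\fq$ as in Proposition~\ref{division}, there is $c\notin\fp$ such that for all $I$, $m$, $F$ and $g$,
\begin{equation}\label{eq_charp}
F\in I^{(m)}\ \text{and}\ F-wg\in\fq\quad\text{imply}\quad cg\in I^{(m-n)}+\fq.
\end{equation}

For a power $q$ of $p$, we call an additive map $\psi\colon R\to R$ \emph{$q^{-1}$-linear} if $\psi(u^qv)=u\psi(v)$ for all $u$ and $v$. The ring $R_\fp$ is finite and free over its subring of $p^{\rm th}$ powers, and $(x_1\cdots x_sw)^{p-1}$ is part of a basis. Clearing denominators, we find a $p^{-1}$-linear map $\Phi\colon R\to R$ that takes this element to some $c_0\notin\fp$. The map $\psi(v)=\Phi((x_1\cdots x_s)^{p-1}v)$ satisfies $\psi(\fq)\subseteq\fq$ and $\psi(w^{p-1})=c_0$. We put $c=c_0^2$, and define
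$$\psi_p=c_0\psi,\qquad\psi_{pq}(v)=\psi\big(c_0^{p-2}\psi_q(v)\big).$$
Each $\psi_q$ is $q^{-1}$-linear and preserves $\fq$. Moreover, $\psi_q(w^{q-1})=c$ by induction, since
$$\psi_{pq}(w^{pq-1})=\psi\big(c_0^{p-2}w^{p-1}\psi_q(w^{q-1})\big)=\psi(c_0^pw^{p-1})=c.$$

Given $F$ and $g$ as in (\ref{eq_charp}), we may assume that $m>n$. Take $q>m$ and put $G=\psi_q(F^{q-1}g)$. Modulo $\fq$ we have $G\equiv\psi_q(w^{q-1}g^q)=cg$. If $P$ is a minimal prime of $I$, then $PR_P$ is generated by at most $n$ elements. The exponents $a_j$ of a monomial of degree $m(q-1)$ in these elements satisfy
$$\sum_j\lfloor a_j/q\rfloor\geq(m-n)(1-1/q)>m-n-1.$$
Therefore $F^{q-1}\in(P^{m-n})^{[q]}R_P$, and so $G\in P^{m-n}R_P$. This gives $G\in I^{(m-n)}$, which proves (\ref{eq_charp}).
\end{proof}

\begin{question}
Can the Jacobian factor be omitted from the inclusion $\jac_X^e\cdot(\fa M\cap N)\subseteq\fa^{\langle e\rangle}N$ when $X$ has log terminal singularities that are not isolated?
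\end{question}

\end{document}
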